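\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\agm}{\operatorname{M}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Explicit solutions to a system with Newtonian interactions]{Explicit measure solutions and asymptotic states for a two-species system with Newtonian interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
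We solve explicitly the one-dimensional system of two species with Newtonian self-repulsion and cross-attraction, for all times and for arbitrary probability measures as initial data. The time at which two particles of opposite species cross is obtained by integrating an elliptic integral along the initial datum, and these times determine the solution. For data with finite second moments it is the gradient flow of Carrillo, Di Francesco, Esposito, Fagioli and Schmidtchen. We determine exactly which singular part of the data survives for positive times. We then prove that both species converge in total variation to a common limit, which is the Wasserstein barycentre of the mixtures $\theta\rho_0+(1-\theta)\eta_0$ with respect to the arcsine law, and we give rates in the Wasserstein distances with optimal exponents. We end with examples and with a jump condition that selects this solution among all weak measure solutions.
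\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with two probability measures $\rho$ and $\eta$ on the real line which evolve according to
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho+\partial_x\big(\rho\,N'\star(\rho-\eta)\big)=0,\\
\partial_t\eta+\partial_x\big(\eta\,N'\star(\eta-\rho)\big)=0,
\end{cases}
\qquad N(x)=|x|.
\end{equation}
Agents of the same species repel each other and agents of different species attract each other, like positive and negative charges in a medium with strong friction. The system dissipates the energy
\begin{equation}\label{eq:energy}
\mF(\rho,\eta)=-\frac12\int_\R N\star(\rho-\eta)\d(\rho-\eta),
\end{equation}
and the cumulative distribution functions $F$ and $G$ of the two species formally satisfy
\begin{equation}\label{eq:hyp}
\partial_tF+2(F-G)\partial_xF=0,\qquad \partial_tG+2(G-F)\partial_xG=0 .
\end{equation}
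This system is non-conservative, and it loses strict hyperbolicity where $F=G$.

A measure theory for two species with more regular potentials was developed in \cite{DFF}, in the framework of \cite{AGS}. For a single species with Newtonian repulsion, the gradient flow is equivalent to the entropy solution of a Burgers equation, and atoms are smoothed at once \cite{BCDFP}. The reference for \eqref{eq:system} is the work of Carrillo, Di Francesco, Esposito, Fagioli and Schmidtchen \cite{CDEFS}. They prove that data with finite second moments generate a unique gradient flow solution, defined by a differential inclusion for the pseudo-inverses of $F$ and $G$. If the data also belong to $L^m(\R)$, $m>1$, they show that the solution is bounded in $L^m(\R)$, solves \eqref{eq:system} in the sense of distributions, and has its weak $\omega$-limit set contained in $\{\rho=\eta\}$. Their examples show that atoms may or may not survive, and that weak solutions are not unique. A particle approximation for absolutely continuous data was obtained afterwards in \cite{DES}.

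Three questions are left open by these works. First, every pair $(\mu,\mu)$ is a minimiser of $\mF$, and one would like to know which one is reached, in what sense, and how fast. The general theory of convex gradient flows \cite{Brezis,Bruck} gives $\mF=O(1/t)$ and weak convergence of the pseudo-inverses, but does not identify the limit. The recent convergence results for kernel discrepancies \cite{CCCF,RSW} concern flows in which one of the two measures is fixed, so that the target is prescribed. Secondly, one would like a criterion for the smoothing of singular data. Thirdly, \cite[Section 5.3]{CDEFS} asks for a way to characterise the solution at the level of \eqref{eq:hyp}. Systems of this type also model dislocation densities. In that context uniqueness is known for Lipschitz and $H^1_{\rm loc}$ data \cite{EF,ElHajj}, and existence for larger classes \cite{EM,AEJ}. The semigroups of \cite{JR} allow arbitrary monotone data, but require uniform strict hyperbolicity.

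We answer the three questions by replacing the abstract existence theorem of \cite{CDEFS} with a formula, which needs no assumption on moments or regularity. Label the particles of $\rho$ and $\eta$ by their quantiles $a,b\in(0,1)$, and call $X(t,a)$ and $Y(t,b)$ their positions. We show that if $b<a$ and $X_0(a)<Y_0(b)$, the two particles cross at the time
\[
T(a,b)=\frac14\int_{X_0(a)}^{Y_0(b)}\frac{\d x}{\agm\big(\sqrt{(F_0(x)-b)(a-G_0(x))},\sqrt{(F_0(x)-G_0(x))(a-b)}\,\big)},
\]
where $\agm$ is the arithmetic-geometric mean, and that one more integration gives $X$ and $Y$. Both species converge in total variation to the measure $\mu_\infty$ with pseudo-inverse
\begin{equation}\label{eq:Q}
Q(z)=\int_0^1X_{\theta\rho_0+(1-\theta)\eta_0}(z)\d\nu(\theta),\qquad \d\nu(\theta)=\frac{\d\theta}{\pi\sqrt{\theta(1-\theta)}},
\end{equation}
where $X_\mu$ denotes the pseudo-inverse associated with $\mu$. For instance, the datum $(\delta_{-1},\delta_1)$ relaxes to the density $\frac\pi4\cos\frac{\pi x}{2}$ on $[-1,1]$.

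Both formulas were suggested by classical ideas. In the variables $\mathsf a=F-G$ and $\mathsf b=2(F+G)$, system \eqref{eq:hyp} becomes the dispersionless Toda system $\partial_t\mathsf a=-\mathsf a\,\partial_x\mathsf b$, $\partial_t\mathsf b=-2\partial_x\mathsf a^2$. Its smooth solutions rearrange the function $\mathsf b+2\mathsf a\cos\phi$ and can be seen as a sorting process \cite{BB,BFR,KM}, which leads one to guess \eqref{eq:Q}. The same averages of arcsine laws describe the spectra of slowly varying Jacobi matrices \cite{DM,KVA}. The kernel in $T$ is, up to a factor, the Riemann function of the linear equation produced by the hodograph transform, a standard tool for wave interactions \cite{CF,ESZ}. That transform degenerates at atoms, in vacuum and where $F=G$, and we do not use it in the proofs. Our contribution is to show, through a linear integral identity for $T$, that the formula holds globally for all measures, and to derive its consequences. The method is specific to one space dimension.

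The paper has the following structure.
\begin{itemize}
\item Section \ref{sec:prelim} fixes the notation and the notion of solution, and compares the latter with that of \cite{CDEFS}.
\item Section \ref{sec:existence} contains the main result, Theorem \ref{thm:main}. Theorem \ref{thm:smoothing} then shows that the particles with $X_0(z)=Y_0(z)$ never move, while all the remaining mass becomes absolutely continuous at once.
\item Section \ref{sec:asymptotics} treats large times. Convergence is proved in Theorem \ref{thm:limit} and the rates in Theorem \ref{thm:rates}. Species with different masses are covered in Proposition \ref{prop:masses}.
\item Section \ref{sec:atomic} presents atomic examples, which also show that the rates are optimal, and characterises the solution by a jump condition in Theorem \ref{thm:weak}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Let $\mP(\R)$ be the set of Borel probability measures, $\mP_2(\R)$ the subset with finite second moment, and $\mL$ the Lebesgue measure on $(0,1)$. For $\mu\in\mP(\R)$ and $z\in(0,1)$ put $F_\mu(x)=\mu((-\infty,x])$ and $X_\mu(z)=\inf\{x:F_\mu(x)>z\}$. Then $\mu=(X_\mu)_\#\mL$ and
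\begin{equation}\label{eq:inverse}
x>X_\mu(z)\ \Longrightarrow\ F_\mu(x)>z,\qquad x<X_\mu(z)\ \Longrightarrow\ F_\mu(x)\le z .
\end{equation}
Any non-decreasing $X$ with $X_\#\mL=\mu$ equals $X_\mu$ outside a countable set and, up to endpoints,
\begin{equation}\label{eq:levels}
\{X\le x\}=(0,F_\mu(x)),\qquad \{X<x\}=(0,F_\mu(x-)).
\end{equation}
The Wasserstein distances, possibly infinite, are $W_p(\mu,\tilde\mu)=\|X_\mu-X_{\tilde\mu}\|_{L^p(0,1)}$. The letters $F,X$ always refer to $\rho$ and $G,Y$ to $\eta$. We write $u=F-G$, and the index $0$ refers to the initial data.

Derivatives of monotone functions are meant pointwise. We shall use the following form of the change of variables formula.

\begin{lemma}\label{lem:cov}
Let $X$ be non-decreasing, with $X'>0$ a.e.\ on a Borel set $E\subset(0,1)$. Then $X_\#(\mL|_E)$ has a density $h$, and $h(X(z))X'(z)=1$ for a.e.\ $z\in E$.
\end{lemma}

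\begin{proof}
After removing a null set, $0<X'<\infty$ at every point of $E$. Then $X$ is injective on $E$, and the area formula gives $\int_E\psi(X)X'\d z=\int_{X(E)}\psi\d x$ for Borel $\psi\ge0$. Take $h=1/(X'\circ X^{-1})$ on $X(E)$ and $h=0$ elsewhere.
\end{proof}

Given $X$ and $Y$, we set
\[
s(a,b)=\sign(a-b),\qquad \Delta(a,b)=s(a,b)\big(Y(b)-X(a)\big).
\]
Thus $\Delta(a,b)>0$ means that the positions of the two particles are in the opposite order to their labels. The self-interaction energies of $\rho,\eta\in\mP_2(\R)$ add up to $\int_0^1(1-2z)(X+Y)\d z=\iint\Delta$, and the cross-interaction energy is $\iint|\Delta|$. Hence
\begin{equation}\label{eq:energy2}
\mF(\rho,\eta)=2\int_0^1\!\!\int_0^1\Delta_+(a,b)\d a\d b=\int_\R u^2\d x .
\end{equation}
For the last equality, note that $\Delta_+(a,b)$ is the length of the set where $G\le b<a<F$ or $F\le a<b<G$. The last expression defines $\mF$ on all of $\mP(\R)^2$.

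\begin{definition}\label{def:solution}
Let $\rho_0,\eta_0\in\mP(\R)$. A curve $(\rho(t),\eta(t))_{t\ge0}$ in $\mP(\R)^2$ starting at $(\rho_0,\eta_0)$ is a \emph{Lagrangian solution} to \eqref{eq:system} if $t\mapsto(X(t)-X_0,Y(t)-Y_0)$ is Lipschitz with values in $L^2(0,1)^2$ and, for a.e.\ $t$,
\begin{equation}\label{eq:lagr}
\partial_tX(t,a)=2\int_0^1s(a,b)\one_{\{\Delta_t(a,b)>0\}}\d b,\qquad
\partial_tY(t,b)=-2\int_0^1s(a,b)\one_{\{\Delta_t(a,b)>0\}}\d a .
\end{equation}
\end{definition}

In \cite[Section 3.1]{CDEFS} the energy is viewed as a convex functional $\bar{\mathfrak F}$ on $L^2(0,1)^2$, equal to $+\infty$ unless both components are non-decreasing. The \emph{gradient flow solution} with data in $\mP_2(\R)$ is the unique Lipschitz curve satisfying $-\partial_t(X,Y)\in\partial\bar{\mathfrak F}(X,Y)$ in the sense of \cite[Theorem 3.1]{Brezis}.

\begin{proposition}\label{prop:unique}
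There is at most one Lagrangian solution with given data. If $\rho_0,\eta_0\in\mP_2(\R)$, a Lagrangian solution is the gradient flow solution.
\end{proposition}

\begin{proof}
For two solutions with the same data, the differences lie in $L^2(0,1)$ and
\[
\frac12\frac{\mathrm d}{\mathrm dt}\Big(\|X-\tilde X\|_{L^2}^2+\|Y-\tilde Y\|_{L^2}^2\Big)=-2\iint\big(\one_{\{\Delta>0\}}-\one_{\{\tilde\Delta>0\}}\big)(\Delta-\tilde\Delta)\le0 .
\]
If the data are in $\mP_2(\R)$ and $\tilde X,\tilde Y\in L^2(0,1)$ are any non-decreasing functions, \eqref{eq:energy2} gives
\[
\bar{\mathfrak F}(\tilde X,\tilde Y)-\bar{\mathfrak F}(X,Y)\ge2\iint\one_{\{\Delta>0\}}(\tilde\Delta-\Delta)=-\langle\partial_tX,\tilde X-X\rangle-\langle\partial_tY,\tilde Y-Y\rangle ,
\]
which is the required inclusion.
\end{proof}

\section{Existence, Representation and Smoothing}\label{sec:existence}

We first study the kernel appearing in the crossing times. We then build the solution from it, and finally examine its regularity.

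\subsection{The Kernel}
Recall that $\agm(A,B)$ is continuous, increasing in both arguments, lies between them, and satisfies Gauss's formula
\begin{equation}\label{eq:gauss}
\frac1{\agm(A,B)}=\frac2\pi\int_0^{\pi/2}\frac{\d\phi}{\sqrt{A^2\cos^2\phi+B^2\sin^2\phi}}=\frac{2}{\pi A}\Big(\log\frac AB+O(1)\Big),
\end{equation}
with $O(1)$ uniform in $0<B\le A$; see \cite[\S19.8, \S19.9]{NIST}. For $0\le g\le b<a\le f\le1$ we define
\begin{equation}\label{eq:R}
R(a,b;f,g)=\frac1{4\agm(A,B)},\qquad A^2=(f-b)(a-g),\quad B^2=(f-g)(a-b).
\end{equation}
Since $A^2-B^2=(f-a)(b-g)$, we have $a-b\le B\le A\le1$. We also need the arcsine density on $(g,f)$ and its primitive,
\[
w(\lambda)=\frac1{\pi\sqrt{(f-\lambda)(\lambda-g)}},\qquad \omega(z;f,g)=\int_g^zw\d\lambda=\nu\Big(\Big[0,\frac{z-g}{f-g}\Big]\Big)=\frac2\pi\arcsin\sqrt{\frac{z-g}{f-g}},
\]
and, for $\beta\le a\le f$, the function
\[
S(a,\beta;f,g)=\int_g^\beta w(\lambda)\sqrt{\frac{\beta-\lambda}{a-\lambda}}\d\lambda\quad\text{if }\beta>g,\qquad S(a,\beta;f,g)=0\quad\text{if }\beta\le g .
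\]
Clearly $0\le S\le1$. We omit $f$ and $g$ from the notation when they are fixed.

\begin{lemma}\label{lem:kernel}
The function $R$ is non-increasing in $a$, non-decreasing in $b$, and $\frac14\le R\le\frac1{4(a-b)}$. Moreover:
\begin{enumerate}
\item[(i)] $2\int_g^\beta R(a,b)\d b=S(a,\beta)$ for $g\le\beta\le a\le f$;
\item[(ii)] $2\int_g^zR(z,b)\d b=\omega(z)$ and $2\int_z^fR(a,z)\d a=1-\omega(z)$ for $g\le z\le f$;
\item[(iii)] $4(a-b)R(a,b)+2\int_g^bR(a,b')\d b'+2\int_a^fR(a',b)\d a'=1$ for $g\le b<a\le f$;
\item[(iv)] $S(\kappa a,\kappa\beta)\le\sqrt\kappa\,S(a,\beta)$ for $0<\kappa<1$ and $0\le\beta\le a\le f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $A$ and $B$ increase with $a$ and decrease with $b$, and they lie in $[a-b,1]$. This gives the first sentence. For $b>g$ we substitute $\sin^2\phi=\frac{(f-b)(\lambda-g)}{(b-g)(f-\lambda)}$, $\lambda\in(g,b)$, in \eqref{eq:gauss}. Then $\cos^2\phi=\frac{(f-g)(b-\lambda)}{(b-g)(f-\lambda)}$ and
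\[
A^2\cos^2\phi+B^2\sin^2\phi=\frac{(f-b)(f-g)(a-\lambda)}{f-\lambda},\qquad
2\d\phi=\frac{\sqrt{(f-b)(f-g)}\d\lambda}{(f-\lambda)\sqrt{(\lambda-g)(b-\lambda)}} .
\]
This yields the first of the two representations
\begin{equation}\label{eq:tworep}
R(a,b)=\frac14\int_g^b\frac{w(\lambda)\d\lambda}{\sqrt{(a-\lambda)(b-\lambda)}},\qquad
R(a,b)=\frac14\int_a^f\frac{w(\lambda)\d\lambda}{\sqrt{(\lambda-a)(\lambda-b)}} .
\end{equation}
The second one, valid for $a<f$, follows from the same computation with $(g,b,a,f)$ replaced by $(-f,-a,-b,-g)$, which does not change $A$ and $B$. Integrating the first in $b$ and the second in $a$, we obtain by Tonelli's theorem (i) and
\begin{equation}\label{eq:Sdual}
2\int_\alpha^fR(a,b)\d a=\int_\alpha^fw(\lambda)\sqrt{\frac{\lambda-\alpha}{\lambda-b}}\d\lambda\qquad(g\le b\le\alpha\le f).
\end{equation}
The cases $\beta=a$ and $\alpha=b$ give (ii).

By continuity, it is enough to prove (iii) for $g<b<a<f$. Put $c=(a+b)/2$ and $\Pi(\lambda)=(\lambda-g)(\lambda-b)(\lambda-a)(\lambda-f)$. We split $4(a-b)R$ into two equal halves and use one representation from \eqref{eq:tworep} for each. By (i) and \eqref{eq:Sdual}, the left-hand side of (iii) equals
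\[
I=\frac1\pi\int_g^b\frac{c-\lambda}{\sqrt{|\Pi(\lambda)|}}\d\lambda+\frac1\pi\int_a^f\frac{\lambda-c}{\sqrt{|\Pi(\lambda)|}}\d\lambda .
\]
Take the branch of $\sqrt\Pi$ which is holomorphic outside $[g,b]\cup[a,f]$ and behaves like $\lambda^2$ at infinity. Its boundary values from above are $-i\sqrt{|\Pi|}$ on $(g,b)$ and $i\sqrt{|\Pi|}$ on $(a,f)$, and those from below are opposite. The integral of $(\lambda-c)/\sqrt\Pi$ over a large circle is $2\pi i$. Collapsing the circle onto the two cuts gives $2\pi iI$. Hence $I=1$.

In (iv) we may assume $\kappa\beta>g$. The substitution $\lambda=g+(\beta-g)\sigma$ gives
\[
S(a,\beta)=\frac{\sqrt{\beta-g}}\pi\int_0^1\frac1{\sqrt{\sigma\,(f-g-(\beta-g)\sigma)}}\sqrt{\frac{1-\sigma}{\gamma+1-\sigma}}\d\sigma,\qquad\gamma=\frac{a-\beta}{\beta-g}.
\]
As $g\ge0$, we have $\kappa\beta-g\le\kappa(\beta-g)$. Replacing $(a,\beta)$ by $(\kappa a,\kappa\beta)$ therefore multiplies the prefactor by at most $\sqrt\kappa$, does not decrease $\gamma$, and does not increase the integrand.
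\end{proof}

\subsection{General Measures as Initial Data}
Fix $\rho_0,\eta_0\in\mP(\R)$. For $a\ne b$ in $(0,1)$ we define the \emph{crossing time} by $T(a,b)=0$ if $\Delta_0(a,b)\le0$, and otherwise by
\begin{equation}\label{eq:T}
T(a,b)=\begin{cases}
\displaystyle\int_{X_0(a)}^{Y_0(b)}R\big(a,b;F_0(x),G_0(x)\big)\d x,& b<a,\\[3mm]
\displaystyle\int_{Y_0(b)}^{X_0(a)}R\big(b,a;G_0(x),F_0(x)\big)\d x,& a<b.
\end{cases}
\end{equation}
The integrands are well defined by \eqref{eq:inverse}. By Lemma \ref{lem:kernel},
\begin{equation}\label{eq:Tbound}
\frac{(\Delta_0)_+(a,b)}4\le T(a,b)\le\frac{(\Delta_0)_+(a,b)}{4|a-b|},
\end{equation}
and on $\{b<a\}$ the function $T$ is non-increasing in $a$ and non-decreasing in $b$, since this holds both for the integrand and for the interval of integration.

Let $H_\theta=\theta F_0+(1-\theta)G_0$, let $X^\theta$ be its pseudo-inverse, and let $Q=\int X^\theta\d\nu(\theta)$ as in \eqref{eq:Q}. Each $X^\theta$ is non-decreasing and lies between $X_0$ and $Y_0$, so the same is true of $Q$.

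\begin{lemma}\label{lem:T}
For $0\le\beta\le a$,
\begin{equation}\label{eq:TS}
2\int_0^\beta T(a,b)\d b=\int_{X_0(a)}^\infty S\big(a,\beta;F_0(x),G_0(x)\big)\d x .
\end{equation}
If $b<a$ and $X_0(a)<Y_0(b)$, then
\begin{equation}\label{eq:volterra}
4(a-b)T(a,b)+2\int_0^bT(a,b')\d b'+2\int_a^1T(a',b)\d a'=Y_0(b)-X_0(a).
\end{equation}
If $X_0(z)\le Y_0(z)$, then
\begin{equation}\label{eq:total}
2\int_0^zT(z,b)\d b=Q(z)-X_0(z),\qquad 2\int_z^1T(a,z)\d a=Y_0(z)-Q(z).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:levels}, for all but countably many $x$ we have $\{b':x<Y_0(b')\}=(G_0(x),1)$ and $\{a':X_0(a')<x\}=(0,F_0(x))$ up to endpoints. Tonelli's theorem and Lemma \ref{lem:kernel}(i) give \eqref{eq:TS}. In the same way, for $b\le a$ with $X_0(a)\le Y_0(b)$,
\begin{align*}
\int_0^bT(a,b')\d b'&=\int_{X_0(a)}^{Y_0(b)}\int_{G_0(x)}^bR\big(a,b';F_0(x),G_0(x)\big)\d b'\d x,\\
\int_a^1T(a',b)\d a'&=\int_{X_0(a)}^{Y_0(b)}\int_a^{F_0(x)}R\big(a',b;F_0(x),G_0(x)\big)\d a'\d x .
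\end{align*}
So \eqref{eq:volterra} is Lemma \ref{lem:kernel}(iii) integrated in $x$. Next, if $X_0(z)\le Y_0(z)$, then $X^\theta(z)-X_0(z)$ is the length of the set of $x\in(X_0(z),Y_0(z))$ with $H_\theta(x)\le z$, that is, with $\theta\le\frac{z-G_0(x)}{F_0(x)-G_0(x)}$. Integration against $\nu$ gives
\begin{equation}\label{eq:Q2}
Q(z)=X_0(z)+\int_{X_0(z)}^{Y_0(z)}\omega\big(z;F_0(x),G_0(x)\big)\d x ,
\end{equation}
and \eqref{eq:total} follows from Lemma \ref{lem:kernel}(ii) and the two identities above with $a=b=z$.
\end{proof}

We can now state the main result.

\begin{theorem}[Explicit solution]\label{thm:main}
For all $\rho_0,\eta_0\in\mP(\R)$, system \eqref{eq:system} has exactly one Lagrangian solution. It is given by $\rho(t)=X(t,\cdot)_\#\mL$ and $\eta(t)=Y(t,\cdot)_\#\mL$, where
\begin{equation}\label{eq:formula}
\begin{aligned}
X(t,a)&=X_0(a)+2\int_0^1\sign(a-b)\min\{t,T(a,b)\}\d b,\\
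Y(t,b)&=Y_0(b)-2\int_0^1\sign(a-b)\min\{t,T(a,b)\}\d a
\end{aligned}
\end{equation}
are non-decreasing in the label. For every $z\in(0,1)$, both $X(t,z)$ and $Y(t,z)$ are monotone in $t$ and tend to $Q(z)$ as $t\to\infty$. For data in $\mP_2(\R)$ this is the gradient flow solution of \cite{CDEFS}.
\end{theorem}

\begin{proof}
Define $X$ and $Y$ by \eqref{eq:formula}. They are $2$-Lipschitz in $t$, with right derivatives
\begin{equation}\label{eq:rightder}
\partial_t^+X(t,a)=2\int_0^1s(a,b)\one_{\{t<T(a,b)\}}\d b,\qquad\partial_t^+Y(t,b)=-2\int_0^1s(a,b)\one_{\{t<T(a,b)\}}\d a .
\end{equation}
The definitions of $\Delta$, $T$, $Q$ and \eqref{eq:formula} are invariant under the exchange of the two species together with their labels.

\emph{Step 1: monotonicity in time.} By this symmetry we may assume $X_0(z)\le Y_0(z)$. Then $T(z,b)=0$ for $b>z$ and $T(a,z)=0$ for $a<z$, so that
\begin{equation}\label{eq:onesided}
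X(t,z)=X_0(z)+2\int_0^z\min\{t,T(z,b)\}\d b,\qquad Y(t,z)=Y_0(z)-2\int_z^1\min\{t,T(a,z)\}\d a .
\end{equation}
By \eqref{eq:total}, $X(t,z)$ increases to $Q(z)$ and $Y(t,z)$ decreases to $Q(z)$.

\emph{Step 2: the particles cross at time $T$.} We claim that for all $a\ne b$ and $t\ge0$,
\begin{equation}\label{eq:cross}
\Delta_t(a,b)\ge4|a-b|\big(T(a,b)-t\big)\quad\text{if }t<T(a,b),\qquad\Delta_t(a,b)\le0\quad\text{if }t\ge T(a,b).
\end{equation}
By symmetry let $b<a$. Suppose first that $X_0(a)<Y_0(b)$. Then $X_0<Y_0$ at both $a$ and $b$, so \eqref{eq:onesided} applies and $\Delta_t(a,b)$ is non-increasing in $t$. Put $\tau=T(a,b)$. By monotonicity of $T$, the quantity $\min\{\tau,T(a,b')\}$ equals $T(a,b')$ for $b'<b$ and $\tau$ for $b<b'<a$. Likewise $\min\{\tau,T(a',b)\}$ equals $\tau$ for $b<a'<a$ and $T(a',b)$ for $a'>a$. Hence
\[
\Delta_\tau(a,b)=Y_0(b)-X_0(a)-4(a-b)\tau-2\int_0^bT(a,b')\d b'-2\int_a^1T(a',b)\d a'=0
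\]
by \eqref{eq:volterra}. For $t<\tau$ the labels in $(b,a)$ contribute $2(a-b)$ to each of $\partial_t^+X(t,a)$ and $-\partial_t^+Y(t,b)$, and the other contributions are non-negative. This proves \eqref{eq:cross} in this case.

Suppose now that $Y_0(b)\le X_0(a)$, so that $T(a,b)=0$. We have $Q(b)\le Q(a)$ and
\[
Q(b)\le\max\{X_0(b),Y_0(b)\}\le X_0(a),\qquad Y_0(b)\le\min\{X_0(a),Y_0(a)\}\le Q(a).
\]
By Step 1, $Y(t,b)\le\max\{Y_0(b),Q(b)\}\le\min\{X_0(a),Q(a)\}\le X(t,a)$ for all $t$. The claim is proved. In particular $\Delta_t(a,b)>0$ if and only if $t<T(a,b)$, so \eqref{eq:rightder} coincides with \eqref{eq:lagr}.

\emph{Step 3: monotonicity in the label.} By Step 2, $\partial_t^+X(t,a)=V(t,a,X(t,a))$, where
\[
V(t,a,x)=2\,|\{b<a:Y(t,b)>x\}|-2\,|\{b>a:Y(t,b)<x\}|
\]
is non-decreasing in $a$ and non-increasing in $x$. For $a<a'$, the Lipschitz function $X(t,a)-X(t,a')$ is non-positive at $t=0$, and its right derivative is non-positive whenever the function is positive. It is therefore non-positive for all $t$. The same holds for $Y$ by symmetry.

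Thus $X(t,\cdot)$ and $Y(t,\cdot)$ agree a.e.\ with the pseudo-inverses of $\rho(t)$ and $\eta(t)$. By dominated convergence, \eqref{eq:rightder} also holds in $L^2(0,1)$, so we have a Lagrangian solution. Proposition \ref{prop:unique} gives the remaining statements.
\end{proof}

From now on $X$ and $Y$ denote the functions \eqref{eq:formula}. We put $X(\infty,\cdot)=Y(\infty,\cdot)=Q$ and $\mu_\infty=Q_\#\mL$.

\begin{remark}[Conserved quantities]
By uniqueness, the solution starting from $(\rho(t),\eta(t))$ has the same limit as the original one. Hence $\int X_{\theta\rho(t)+(1-\theta)\eta(t)}\d\nu(\theta)$ does not depend on $t$. This extends the Toda conservation laws to all measure solutions.
\end{remark}

\begin{remark}[Symmetries]\label{rem:sym}
If $(X,Y)$ solves \eqref{eq:lagr}, so does $(-X(t,1-z),-Y(t,1-z))$. By uniqueness and continuity in time, for a.e.\ $z$ this pair agrees at all times with the one given by \eqref{eq:formula} for the reflected data. We can also exchange the species. To prove a statement about a.e.\ label with $X_0\ne Y_0$, it is therefore enough to consider $X(t,a)$ with $X_0(a)<Y_0(a)$.
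\end{remark}

\subsection{The Smoothing Effect}
We introduce the set of labels at which the two species agree initially, and the mass they carry:
\[
\mZ=\{z\in(0,1):X_0(z)=Y_0(z)\},\qquad\mu_*=(X_0)_\#(\mL|_\mZ).
\]
The next lemma compares a particle with those behind it. Under an integral in $x$, it is understood from now on that $(f,g)=(F_0(x),G_0(x))$.

\begin{lemma}\label{lem:compare}
Let $X_0(a)<Y_0(a)$, $0<t<\infty$, and $\beta=\beta(t,a)=|\{b<a:T(a,b)\le t\}|$. Then, for $0<\kappa<1$,
\begin{align*}
X(t,a)-X_0(a)&=2(a-\beta)t+\int_{X_0(a)}^{Y_0(a)}S(a,\beta)\d x,\\
X(t,\kappa a)-X_0(a)&\le2\kappa(a-\beta)t+\int_{X_0(a)}^{Y_0(a)}S(\kappa a,\kappa\beta)\d x .
\end{align*}
\end{lemma}

\begin{proof}
Both integrands vanish for $x>Y_0(a)$, where $G_0>a$. The equality follows from \eqref{eq:onesided}, the monotonicity of $T(a,\cdot)$ and \eqref{eq:TS}. In the formula \eqref{eq:formula} for $X(t,\kappa a)$ we drop the contribution of $b>\kappa a$, and we bound the minimum by $T$ for $b<\kappa\beta$ and by $t$ for $\kappa\beta<b<\kappa a$. By \eqref{eq:TS},
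\[
X(t,\kappa a)\le X_0(\kappa a)+2\kappa(a-\beta)t+\int_{X_0(\kappa a)}^\infty S(\kappa a,\kappa\beta)\d x .
\]
Since $S\le1$, the interval $(X_0(\kappa a),X_0(a))$ contributes at most $X_0(a)-X_0(\kappa a)$.
\end{proof}

\begin{theorem}[Smoothing]\label{thm:smoothing}
Let $\rho_0,\eta_0\in\mP(\R)$ and $t\in(0,\infty]$. There are non-negative $\bar\rho(t),\bar\eta(t)\in L^1(\R)$ such that
\begin{equation}\label{eq:decomp}
\rho(t)=\mu_*+\bar\rho(t)\d x,\qquad\eta(t)=\mu_*+\bar\eta(t)\d x .
\end{equation}
The particles with labels in $\mZ$ do not move. For a.e.\ $z\notin\mZ$,
\begin{equation}\label{eq:oleinik}
\bar\rho\big(t,X(t,z)\big)=\frac1{\partial_zX(t,z)}\le\frac2{|X(t,z)-X_0(z)|}<\infty ,
\end{equation}
and likewise for $\bar\eta$ and $Y$.
\end{theorem}

\begin{proof}
On $\mZ$ we have $X_0=Q=Y_0$, so these particles are at rest by Theorem \ref{thm:main}. Let $X_0(a)<Y_0(a)$. Lemma \ref{lem:compare} and Lemma \ref{lem:kernel}(iv) give $X(t,\kappa a)-X_0(a)\le\sqrt\kappa\,(X(t,a)-X_0(a))$, that is,
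\[
X(t,a)-X(t,\kappa a)\ge(1-\sqrt\kappa)\big(X(t,a)-X_0(a)\big).
\]
This extends to $t=\infty$ by passing to the limit. Letting $\kappa\uparrow1$, we find $2a\,\partial_zX(t,a)\ge X(t,a)-X_0(a)$ wherever the derivative exists. If $Y_0$ is continuous at $a$, then $T(a,b)>0$ for $b<a$ close to $a$, so $X(t,a)>X_0(a)$. By Remark \ref{rem:sym}, $\partial_zX\ge\frac12|X-X_0|>0$ a.e.\ outside $\mZ$, and the same holds for $Y$. It remains to apply Lemma \ref{lem:cov} with $E=(0,1)\setminus\mZ$.
\end{proof}

\begin{remark}
By \eqref{eq:decomp}, at all positive times both species have the same singular part, namely that of $\mu_*$. The solution is absolutely continuous at some positive time, or at all of them, if and only if $\mu_*$ is. Since $\mu_*\le\rho_0$ and $\mu_*\le\eta_0$, this is the case whenever the singular parts of the data are mutually singular. By \eqref{eq:levels}, the atom which survives at a point $x$ has mass
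\[
\big(\min\{F_0(x),G_0(x)\}-\max\{F_0(x-),G_0(x-)\}\big)_+ .
\]
\end{remark}

\section{Asymptotic states and rates of convergence}\label{sec:asymptotics}

Theorem \ref{thm:main} already shows that both species converge narrowly to $\mu_\infty$. By Theorem \ref{thm:smoothing}, $\mu_\infty=\mu_*+\bar\mu\d x$ with $\bar\mu(Q)=1/Q'$ a.e.\ outside $\mZ$. To improve the convergence we compute $Q'$ and relate it to the crossing times. Set
\[
\Lambda(z)=\frac1\pi\bigg|\int_{X_0(z)}^{Y_0(z)}\frac{\d x}{\sqrt{(F_0(x)-z)(z-G_0(x))}}\bigg|\in[0,\infty].
\]

\begin{lemma}\label{lem:Lambda}
For a.e.\ $z\notin\mZ$ we have $Q'(z)=\Lambda(z)\in(0,\infty)$. If $X_0(z)<Y_0(z)$ and $\Lambda(z)<\infty$, then
\begin{equation}\label{eq:log}
\lim_{h\downarrow0}\frac{T(z,z-h)}{\log(1/h)}=\frac{\Lambda(z)}4 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:inverse}, $X^\theta(z')-X^\theta(z)=|\{z<H_\theta\le z'\}|$ for $z<z'$. So the Stieltjes measure of $Q$ is the restriction to $(0,1)$ of the image of $\d\nu(\theta)\d x$ under $(\theta,x)\mapsto H_\theta(x)$. Let $D$ be the countable set of jump points of $X_0$ and $Y_0$. For $z\notin D$, the equality $F_0(x)=z$ forces $x=X_0(z)$, and $G_0(x)=z$ forces $x=Y_0(z)$. Hence the points with $F_0(x)=G_0(x)$ contribute a measure carried by $\mZ\cup D$. At any other $x$, the law of $H_\theta(x)$ has the arcsine density between $G_0(x)$ and $F_0(x)$. The integral of these densities in $x$ equals $\Lambda(z)$ for $z\notin D$. This proves the first statement.

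In \eqref{eq:R} with $a=z$ and $b=z-h$ we have $A^2=(f-z+h)(z-g)$, $B^2=(f-g)h$ and $1\le A/B\le h^{-1/2}$. Since $\Lambda(z)<\infty$, we have $G_0<z<F_0$ a.e.\ on $(X_0(z),Y_0(z))$, and each such point lies in $(X_0(z),Y_0(z-h))$ for small $h$. By \eqref{eq:gauss}, $R(z,z-h)/\log(1/h)$ tends to $w(z)/4$ and is bounded by $Cw(z)$ for $h<1/2$. As $\int w(z)\d x=\Lambda(z)$, dominated convergence gives \eqref{eq:log}.
\end{proof}

For $1\le p<\infty$ we write $D_p(t)=W_p^p(\rho(t),\mu_\infty)+W_p^p(\eta(t),\mu_\infty)$. Since $Q$ lies between $X(t)$ and $Y(t)$,
\begin{equation}\label{eq:Dp}
2^{1-p}\,W_p^p(\rho(t),\eta(t))\le D_p(t)\le W_p^p(\rho(t),\eta(t)).
\end{equation}

\begin{theorem}[Convergence]\label{thm:limit}
For all $\rho_0,\eta_0\in\mP(\R)$, with $\mu_\infty$ determined by \eqref{eq:Q},
\[
\lim_{t\to\infty}\big(\|\rho(t)-\mu_\infty\|_{TV}+\|\eta(t)-\mu_\infty\|_{TV}\big)=0 .
\]
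If $W_p(\rho_0,\eta_0)<\infty$ for some $p\in[1,\infty)$, then also $D_p(t)\to0$.
\end{theorem}

\begin{proof}
The last statement follows from Theorem \ref{thm:main} by dominated convergence. For the first one, fix $t_n\to\infty$ and write $X_n=X(t_n,\cdot)$ and $\bar\rho_n=\bar\rho(t_n)$. We claim that
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}X_n'(a)\ge Q'(a)\qquad\text{for a.e. }a\notin\mZ .
\end{equation}
By Remark \ref{rem:sym} and Lemma \ref{lem:Lambda}, we may assume that $X_0(a)<Y_0(a)$, that $Q'(a)=\Lambda(a)<\infty$, and that every $X_n$ is differentiable at $a$. The numbers $\beta_n=\beta(t_n,a)$ satisfy $\beta_n<a$ by \eqref{eq:log}, and $\beta_n\to a$ because $T$ is finite. Lemma \ref{lem:compare} gives
\[
\frac{X_n(a)-X_n(\kappa a)}{1-\kappa}\ge\int_{X_0(a)}^{Y_0(a)}\frac{S(a,\beta_n)-S(\kappa a,\kappa\beta_n)}{1-\kappa}\d x .
\]
For $0<\lambda<\beta_n$, the function $\kappa\mapsto\sqrt{(\kappa\beta_n-\lambda)/(\kappa a-\lambda)}$, extended by zero for $\kappa\beta_n\le\lambda$, is non-decreasing. Its derivative at $\kappa=1$ is $\frac12\lambda(a-\beta_n)(\beta_n-\lambda)^{-1/2}(a-\lambda)^{-3/2}$. We let $\kappa\uparrow1$ by Fatou's lemma and substitute $\lambda=\lambda_n(y):=\beta_n-(a-\beta_n)y$. With $w$ extended by zero outside $(g,f)$, this gives
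\[
aX_n'(a)\ge\int_{X_0(a)}^{Y_0(a)}\int_0^\infty\frac{\lambda_n(y)\,w(\lambda_n(y))}{2y^{1/2}(1+y)^{3/2}}\d y\d x .
\]
For a.e.\ $x$ we have $g<a<f$, so $w(\lambda_n(y))\to w(a)$. Moreover $\int_0^\infty\frac12y^{-1/2}(1+y)^{-3/2}\d y=1$. A second use of Fatou's lemma yields $\liminf aX_n'(a)\ge a\Lambda(a)$, which is \eqref{eq:liminf}.

Let $E=(0,1)\setminus\mZ$ and $0\le\psi\in C_c(\R)$. By Lemma \ref{lem:cov}, Fatou's lemma and \eqref{eq:liminf},
\begin{align*}
\liminf_n\int_\R\min\{\bar\rho_n,\psi\}\d x&=\liminf_n\int_E\min\{1,\psi(X_n)X_n'\}\d z\\
&\ge\int_E\min\{1,\psi(Q)Q'\}\d z=\int_\R\min\{\bar\mu,\psi\}\d x .
\end{align*}
The first and last terms are $1$-Lipschitz in $\psi$ for the $L^1$-norm, so the inequality between them holds for $\psi=\bar\mu$. Since $\bar\rho_n$ and $\bar\mu$ both have mass $|E|$,
\[
\|\rho(t_n)-\mu_\infty\|_{TV}=\|\bar\rho_n-\bar\mu\|_{L^1}=2|E|-2\int_\R\min\{\bar\rho_n,\bar\mu\}\d x\longrightarrow0 .
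\]
The same holds for $\eta$ by symmetry.
\end{proof}

For data in $\mP_2(\R)\cap L^m(\R)$, $m>1$, the solution is bounded in $L^m(\R)$ by \cite[Section 3.2]{CDEFS}. By interpolation it then converges strongly in $L^p(\R)$ for $1\le p<m$. We turn to quantitative statements, and write $U(t)=\sup_x|u(t,x)|$ and $\mF(t)=\mF(\rho(t),\eta(t))$.

\begin{theorem}[Rates]\label{thm:rates}
Let $\rho_0,\eta_0\in\mP(\R)$, $t>0$ and $1\le p<\infty$.
\begin{enumerate}
\item[(i)] The function $F_{\mu_\infty}$ lies between $F(t)$ and $G(t)$, and
\[
|u(t,x)|\le|u_0(x)|,\qquad 4t\,U(t)\le\big|\{x:|u_0(x)|\ge U(t)\}\big| .
\]
\item[(ii)] If both data are supported in an interval of length $L$, then
\[
U(t)\le\frac L{4t},\qquad\mF(t)\le\frac{L^3}{16t^2},\qquad D_p(t)\le\frac{L^{p+1}}{4t}.
\]
\item[(iii)] If $k>p$ and $m_k=\int|x|^k\d(\rho_0+\eta_0)\in(0,\infty)$, then, with $r=(2m_kt)^{1/(k+1)}$,
\[
U(t)\le m_k\,r^{-k},\qquad\mF(t)\le\frac{4k}{2k-1}\,m_k^2\,r^{1-2k},\qquad D_p(t)\le\frac{2^pk}{k-p}\,m_k\,r^{p-k}.
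\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If a non-decreasing function lies between two others, then by \eqref{eq:levels} its distribution function lies between theirs. Now $Q$ lies between $X(t)$ and $Y(t)$, and these lie between $X_0$ and $Y_0$. This gives the first two claims. Let $0<d<U(t)$. Up to exchanging the species, there is an $x$ with $u(t,x)>d$. Choose $G(t,x)<b<a<F(t,x)$ with $a-b=d$. Then $X(t,a)\le x<Y(t,b)$, so $t<T(a,b)$ by \eqref{eq:cross}. By \eqref{eq:Tbound} and \eqref{eq:inverse},
\[
4td<Y_0(b)-X_0(a)\le|\{|u_0|>d\}| .
\]
These sets are bounded, so we may let $d\uparrow U(t)$.

(ii) This follows from (i), \eqref{eq:energy2}, \eqref{eq:Dp} and $W_p^p(\rho,\eta)\le L^{p-1}\|u\|_{L^1}$.

(iii) Markov's inequality gives $|u_0(x)|\le m_k|x|^{-k}$. By (i), $4tU\le2(m_k/U)^{1/k}$ if $U>0$, which is the first bound. Consequently $|u(t,x)|\le m_k\max\{|x|,r\}^{-k}$, and squaring and integrating gives the second bound. Finally, the inequality $|x-y|^p\le2^{p-1}p\,\big|\int_x^y|\xi|^{p-1}\d\xi\big|$, applied to $X(t,z)$ and $Y(t,z)$ and integrated in $z$, yields
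\[
D_p(t)\le2^{p-1}p\int_\R|\xi|^{p-1}|u(t,\xi)|\d\xi\le2^pp\,m_k\,r^{p-k}\Big(\frac1p+\frac1{k-p}\Big).\qedhere
\]
\end{proof}

The exponents are optimal, see Subsection \ref{subsec:optimal}. Individual particles nevertheless converge exponentially fast, at a rate equal to four times the density $\bar\mu$ at their destination.

\begin{proposition}\label{prop:exp}
For a.e.\ $z\notin\mZ$,
\[
\lim_{t\to\infty}\frac1t\log|X(t,z)-Q(z)|=\lim_{t\to\infty}\frac1t\log|Y(t,z)-Q(z)|=-4\bar\mu(Q(z)).
\]
\end{proposition}

\begin{proof}
By Remark \ref{rem:sym} and Lemma \ref{lem:Lambda}, we consider $X$ at a label with $X_0(z)<Y_0(z)$ and $\Lambda(z)=1/\bar\mu(Q(z))\in(0,\infty)$. By \eqref{eq:onesided} and \eqref{eq:total},
\[
Q(z)-X(t,z)=2\int_0^z\big(T(z,z-h)-t\big)_+\d h .
\]
For large $t$ only small values of $h$ contribute, and $\int_0^1(c\log(1/h)-t)_+\d h=ce^{-t/c}$. If $0<c<\Lambda(z)/4<c'$, then \eqref{eq:log} shows that $2ce^{-t/c}\le Q(z)-X(t,z)\le2c'e^{-t/c'}$ for large $t$.
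\end{proof}

We close the section with the case of different masses, in which the energy is unbounded from below \cite[Section 4]{CDEFS}. After rescaling mass and time and possibly exchanging the species, $\rho_0$ has mass $1$ and $\eta_0$ has mass $1-2\ell\in(0,1)$. We put $G_0=\ell+\eta_0((-\infty,\cdot\,])$. Its pseudo-inverse $Y_0$ is finite on $J=(\ell,1-\ell)$, equals $-\infty$ below $\ell$ and equals $+\infty$ above $1-\ell$. With $\zeta(a)=2(a-1+\ell)_+-2(\ell-a)_+$, the computation leading to \eqref{eq:energy2} gives $\mF=2\iint_{(0,1)\times J}\Delta_+-\int_0^1\zeta X\d a$. Accordingly, in Definition \ref{def:solution} we restrict $b$ to $J$ and add $\zeta(a)$ to $\partial_tX$. Uniqueness is proved as in Proposition \ref{prop:unique}.

\begin{proposition}[Different masses]\label{prop:masses}
The solution is given by \eqref{eq:T} and \eqref{eq:formula}, with $b$ restricted to $J$ and $t\zeta(a)$ added to $X(t,a)$. For $z\in J$, both $X(t,z)$ and $Y(t,z)$ tend to $\int X^\theta(z)\d\nu(\theta)$. The excess mass escapes: $X(t,a)/t\to\zeta(a)$ for every $a$.
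\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:main} to $X_0$ and $Y_0^n=\max\{-n,\min\{n,Y_0\}\}$, and call $T^n$ the crossing times. For $b\in J$ we have $T^n(a,b)=T(a,b)$ for large $n$. For $b\notin\bar J$, \eqref{eq:Tbound} shows that $T^n(a,b)\to\infty$ if $a<b<\ell$ or $1-\ell<b<a$, and that $T^n(a,b)=0$ for large $n$ otherwise. By dominated convergence the solutions converge pointwise to the stated functions. Monotonicity in the label and \eqref{eq:cross} for $b\in J$ pass to the limit, so these functions form a solution. For $z\in J$ we have $\zeta(z)=0$ and $Y_0(z)$ is finite, so the proofs of \eqref{eq:total} and \eqref{eq:onesided} apply unchanged. The last claim follows by dominated convergence, since $T(a,b)<\infty$ for $b\in J\setminus\{a\}$.
\end{proof}

\section{Atomic Examples, Optimality \& the Hyperbolic System}\label{sec:atomic}

We first complete the two examples of \cite[Section 5]{CDEFS}, which were solved there until the two rarefaction waves meet. We then test the rates, and finally return to system \eqref{eq:hyp}.

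\subsection{Two distinct deltas}
For $\rho_0=\delta_{-1}$ and $\eta_0=\delta_1$ we have $T(a,b)=0$ for $a<b$ and
\[
T(a,b)=\frac1{2\agm\big(\sqrt{a(1-b)},\sqrt{a-b}\,\big)}\ge\frac12\qquad\text{for }b<a .
\]
For $t\le1/2$, formula \eqref{eq:formula} returns the waves $X=-1+2at$ and $Y=1-2(1-b)t$ of \cite{CDEFS}, and for $t>1/2$ it describes their interaction. By \eqref{eq:Q2}, $Q(z)=-1+\frac4\pi\arcsin\sqrt z$, that is,
\[
\mu_\infty=\frac\pi4\cos\frac{\pi x}2\,\one_{[-1,1]}(x)\d x .
\]

\subsection{Overlapping deltas}
For $\rho_0=\delta_0$ and $\eta_0=m\delta_0+(1-m)\delta_1$ we have $\mZ=(0,m)$, and \eqref{eq:Q2} gives
\[
\mu_\infty=m\delta_0+(1-m)\frac\pi2\sin(\pi x)\,\one_{[0,1]}(x)\d x .
\]
A shared atom need not survive, however. For $\rho_0=\frac12(\delta_{-1}+\delta_0)$ and $\eta_0=\frac12(\delta_0+\delta_1)$, the two atoms at the origin carry disjoint sets of labels and $\mZ$ is empty. The solution is absolutely continuous for $t>0$ and converges to the density $\frac\pi4|\sin\pi x|$ on $[-1,1]$.

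\subsection{Optimality of the rates}\label{subsec:optimal}
Let $k\ge1$, $x_1\ge4$, $x_{n+1}\ge4x_n$, $\varepsilon_n=n^{-2}x_n^{-k}$ and $\varepsilon_0=1-\sum_{n\ge1}\varepsilon_n$. The measures
\[
\rho_0=\varepsilon_0\delta_0+\sum_{n\ge1}\varepsilon_n\delta_{x_n},\qquad\eta_0=\varepsilon_0\delta_0+\sum_{n\ge1}\varepsilon_n\delta_{2x_n}
\]
have finite moments of order $k$. The labels split into consecutive intervals $I_n$ of length $\varepsilon_n$, and $T(a,b)=0$ unless $a$ and $b$ lie in the same interval. So particles with labels in $I_n$ have speed at most $2\varepsilon_n$. At the time $t_n=x_n/(8\varepsilon_n)=n^2x_n^{k+1}/8$ they satisfy $X\le\frac54x_n$ and $Y\ge\frac74x_n$. By \eqref{eq:energy2} and \eqref{eq:Dp},
\[
U(t_n)\ge\varepsilon_n,\qquad\mF(t_n)\ge\tfrac12\varepsilon_n^2x_n,\qquad D_p(t_n)\ge2^{1-2p}\varepsilon_nx_n^p .
\]
For $x_n=4^n$, this single datum attains the three bounds of Theorem \ref{thm:rates}(iii) along $t_n$, up to constants and powers of $\log t_n$. For $p=k$ we get $D_k(t_n)\ge2^{1-2k}n^{-2}$, with $t_n$ growing as fast as we like. In particular, for data in $\mP_2(\R)$ the convergence in $W_2$ can be arbitrarily slow.

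The same argument applies to $\rho_0=\delta_0$ and $\eta_0=(1-\varepsilon)\delta_0+\varepsilon\delta_L$ with $\varepsilon=L/(8t)$. It shows that, for each $t\ge L/8$, some datum attains the bounds of Theorem \ref{thm:rates}(ii) up to factors depending only on $p$.

\subsection{A jump condition for the hyperbolic system}
With the convention $\sign(0)=0$ of \cite{CDEFS}, the velocity of $\rho$ is
\[
v(t,x)=\big(\sign\star(\rho-\eta)\big)(t,x)=u(t,x-)+u(t,x).
\]
A \emph{weak solution} is a narrowly continuous curve $[0,\infty)\to\mP(\R)^2$ which satisfies $\partial_t\rho+\partial_x(v\rho)=0$ and $\partial_t\eta-\partial_x(v\eta)=0$ in the sense of distributions. This amounts to \eqref{eq:hyp} with $F-G$ replaced at jumps by the mean of its two traces.

\begin{definition}
A weak solution is \emph{admissible} if, for a.e.\ $t>0$,
\begin{equation}\label{eq:jump}
F(t,x-)=G(t,x-)\quad\text{and}\quad F(t,x)=G(t,x)\quad\text{at every jump point $x$ of $F(t)$ or $G(t)$}.
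\end{equation}
\end{definition}

Thus a jump is allowed only between two states at which \eqref{eq:hyp} is not strictly hyperbolic. Every weak solution without atoms is admissible, whereas the travelling deltas of \cite[Section 5]{CDEFS} are not.

\begin{theorem}\label{thm:weak}
For all $\rho_0,\eta_0\in\mP(\R)$, the solution of Theorem \ref{thm:main} is an admissible weak solution, and it is the only one with these initial data.
\end{theorem}

\begin{proof}
Consider any pair of measures and put $x=X(a)$. By \eqref{eq:levels}, $F(x-)\le a\le F(x)$ and
\[
2\int_0^1s(a,b)\one_{\{\Delta(a,b)>0\}}\d b=2\big(a-G(x)\big)_+-2\big(G(x-)-a\big)_+ .
\]
If $F$ and $G$ are continuous at $x$, the right-hand side is $2(F-G)(x)=v(x)$. If $x$ is a jump point satisfying \eqref{eq:jump}, it is $0=v(x)$. The same holds for $Y$ with $-v$ in place of $v$. Hence, under \eqref{eq:jump}, system \eqref{eq:lagr} is equivalent to
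\begin{equation}\label{eq:char}
\partial_tX=v(t,X),\qquad\partial_tY=-v(t,Y).
\end{equation}

For the solution of Theorem \ref{thm:main} and $t>0$, Theorem \ref{thm:smoothing} shows that the intervals $\{X(t)=x\}$ and $\{Y(t)=x\}$ both agree with $\mZ\cap\{X_0=x\}$ up to null sets. If one of them has positive length, they have the same endpoints, which is \eqref{eq:jump}. Thus \eqref{eq:char} holds, and the chain rule applied to $\int_0^1\varphi(t,X)\d z$ and $\int_0^1\varphi(t,Y)\d z$ gives the weak formulation.

Conversely, let $(\rho,\eta)$ be an admissible weak solution. Since $|v|\le2$, the superposition principle \cite[Theorem 8.2.1]{AGS} represents $\rho(t)$, on any bounded time interval, as the law at time $t$ of a random $2$-Lipschitz path. So $\|X(t)-X(t')\|_{L^\infty}=W_\infty(\rho(t),\rho(t'))\le2|t-t'|$, and $X-X_0$ is differentiable in $L^2(0,1)$ at a.e.\ $t$. Using a countable dense family of test functions, we find that for a.e.\ $t>0$,
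\[
\int_0^1\varphi'(X)\big(\partial_tX-v(t,X)\big)\d z=0\qquad\text{for all }\varphi\in C_c^\infty(\R).
\]
The finite signed measure $X_\#\big((\partial_tX-v(t,X))\mL\big)$ thus has zero derivative, and so it vanishes.

It remains to check that $\partial_tX$ is a function of $X$, by an argument familiar from sticky particle dynamics, cf.\ \cite{NS}. On an interval where $X(t,\cdot)$ is constant, the forward difference quotients in time are non-decreasing in $z$ and the backward ones are non-increasing. Their common limit $\partial_tX$ is therefore constant there. Outside these countably many intervals, $z=F(t,X(t,z))$. Hence $\partial_tX-v(t,X)=\psi(X)$ a.e.\ for a Borel function $\psi$, and we have shown that $\psi\rho(t)=0$. This is the first equation in \eqref{eq:char}, and the second follows in the same way. So $(\rho,\eta)$ is a Lagrangian solution, and Proposition \ref{prop:unique} concludes the proof.
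\end{proof}

\end{document}
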